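\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.75cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\IP}[2]{\langle#1,#2\rangle}
\newcommand{\vn}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The entropy flow of arbitrary convex curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

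\begin{abstract}
We study the fourth-order gradient flow of entropy introduced by O'Donnell, Wheeler and Wheeler, and remove all regularity and strict convexity hypotheses from their main theorem. Every locally convex closed curve, including polygons, segments and points, generates a unique flow that is smooth for all positive times. The flow approaches an explicit expanding circle without rescaling, and we find the optimal rate. The same conclusions hold for every compact convex set in $\R^3$. In all higher dimensions the weak flow becomes smooth after a controlled time and approaches an expanding sphere at the optimal rate.
\end{abstract}
\maketitle

\section{Introduction}

Let $\gamma$ be a smooth closed plane curve with curvature $k>0$ and turning number $\omega$. The angle $\theta$ of its outer normal $\nu=(\cos\theta,\sin\theta)$ ranges over $\S^1_\omega=\R/2\omega\pi\Z$, its support function $h=\IP{\gamma}{\nu}$ satisfies $h_{\theta\theta}+h=1/k$, and its entropy is
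\[
\SE=\int\log k\,d\theta .
\]
The \emph{entropy flow} is the gradient flow of $\SE$ in $L^2(d\theta)$:
\begin{equation}\label{EF}\tag{EF}
h_t=k_{\theta\theta}+k .
\end{equation}
Circles are solutions, with radius $\sqrt{R_0^2+2t}$.

Fourth-order flows usually destroy convexity (see for example Giga--Ito \cite{GI}). An exception is the affine curve-lengthening flow of Andrews \cite{A}, and O'Donnell, Wheeler and Wheeler \cite{OWW} discovered that \eqref{EF} is another. Their main result \cite[Theorem 1.1]{OWW} treats two classes of initial curves: locally strictly convex immersions of class $C^2$, and boundaries of strictly convex bodies with $k\in L^2(ds)$. For these the flow is smooth for all $t>0$, and after division by a factor of order $\sqrt t$ it converges smoothly to an $\omega$-circle. To our knowledge this is the strongest result available for \eqref{EF}. Its estimates depend on the initial values of $\SE$ and $\int k^2\,ds$, so they do not allow corners.

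Here we determine exactly which initial curves are admissible, and find the asymptotic behaviour of the curve itself. Let $\SC=\SC(\S^1_\omega)$ be the set of continuous functions with $h_{\theta\theta}+h\ge0$ in the sense of distributions. Such a function describes the closed curve $\gamma=h\nu+h_\theta\nu_\theta$, with jumps filled in by segments, and $\gamma_\theta=(h_{\theta\theta}+h)\nu_\theta$. In this way $\SC$ consists of all rectifiable closed curves with a non-decreasing tangent angle of total increase $2\omega\pi$, together with the points. For $\omega=1$ it is the set of support functions of non-empty compact convex subsets of $\R^2$.

Our method also applies to hypersurfaces, so we use a common notation. Let $\Sigma$ be $\S^1_\omega$ (then $n=1$) or the unit sphere $\S^n$, $n\ge2$, with measure $d\theta$ and position vector $\nu:\Sigma\to\R^{n+1}$. For $n\geq 2$ let $\SC$ be the set of support functions of non-empty compact convex subsets of $\R^{n+1}$. Put
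\[
Ah=\nabla^2h+hI,\qquad A^*S=\Div\Div S+\tr S,\qquad \SC_+=\{h\in C^\infty(\Sigma):Ah>0\}.
\]
For $h\in\SC_+$ the Gauss curvature is $K=1/\det Ah$, the entropy is $\SE(h)=\int\log K\,d\theta$, and its gradient flow is
\begin{equation}\label{EFn}
h_t=F(h):=A^*\big((Ah)^{-1}\big).
\end{equation}
This is \eqref{EF} when $n=1$. A \emph{smooth flow} is a solution of \eqref{EFn}, smooth in $(\theta,t)$, with values in $\SC_+$.

The flat analogue of \eqref{EFn} is the equation $u_t=(u^{ij})_{ij}$, which is the Calabi flow of invariant metrics on a complex torus. For that flow in dimension two, Feng--Huang \cite{FH} proved global existence and convergence, and Huang \cite{H} proved that data of finite energy are smoothed instantly. Their arguments use the curvature of the associated K\"ahler metric. Global existence on all compact K\"ahler surfaces was recently obtained by Chen--Li--Wang--Zheng \cite{CLWZ}, and weak Calabi flows were constructed by Streets \cite{St}.

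The limiting circle or sphere can be read off from the initial datum $h_0$. Its centre is the Steiner point $z$ and its radius is $R(t)$, where
\begin{equation}\label{EQzR}
z=\frac{n+1}{|\Sigma|}\int h_0\,\nu\,d\theta,\qquad
R(t)^2=\frac1{|\Sigma|}\int\big(h_0-\IP z\nu\big)^2d\theta+2nt .
\end{equation}
Define an exponent $\beta$ and a space of functions $\SV$ by
\[
\begin{array}{lll}
\Sigma=\S^n,\ n\ge1: & \beta=(2n+1)(n+2)/n, & \SV=\{\text{spherical harmonics of degree }2\};\\[3pt]
\Sigma=\S^1_\omega,\ \omega\ge2: & \beta=(2\omega-1)^2/\omega^4, & \SV=\operatorname{span}\{\cos\frac{\omega-1}{\omega}\theta,\ \sin\frac{\omega-1}{\omega}\theta\}.
\end{array}
\]

\begin{thm}\label{TM1}
Let $\omega\ge1$ and let $h_0\in\SC(\S^1_\omega)$ be arbitrary.
\begin{enumerate}[(i)]
\item There is exactly one smooth flow $h$ on $(0,\infty)$ with $h(t)\to h_0$ uniformly as $t\searrow0$. Conversely, every smooth flow on an interval $(0,T)$ is the restriction of the flow of some $h_0\in\SC$.
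\item With positive constants $c,C$ depending only on $\omega$, for all $t>0$,
\[
\int(k_{\theta\theta}+k)^2\,d\theta\le\frac{\omega\pi}{t},\qquad \frac{c\,t}{R(t)^3}\le k\le\frac C{\sqrt t}.
\]
\item There is $\phi\in\SV$ such that
\begin{equation}\label{EQasym}
R(t)^\beta\big(h(t)-\IP z\nu-R(t)\big)\longrightarrow\phi\quad\text{in }C^\infty(\Sigma)\text{ as }t\to\infty .
\end{equation}
There are $h_0\in\SC_+$ for which $\phi\ne0$, so the exponent $\beta$ is optimal.
\end{enumerate}
\end{thm}

Thus every convex curve in the plane comes within $O(t^{-9/2})$ of an expanding circle, in every $C^m$ norm and without rescaling. By the converse in (i), the class of initial data cannot be enlarged.

In any dimension $\SE$ is convex in $h$, so each $h_0\in\SC$ generates a unique global \emph{weak flow}, the gradient flow in the sense of Brezis (see Section \ref{SCprelim}).

\begin{thm}\label{TM2}
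Let $n\ge2$, let $\Omega_0\subset\R^{n+1}$ be any non-empty compact convex set, and let $h$ be the weak flow starting from its support function.
\begin{enumerate}[(i)]
\item If $n=2$, then $h$ is a smooth flow on $(0,\infty)$. It is the only smooth flow that converges to $\Omega_0$ in the Hausdorff distance as $t\searrow0$.
\item For every $n$, $h$ is a smooth flow on $(T_*,\infty)$ for some $T_*\le C(n)(\diam\Omega_0)^2$.
\item For every $n$, \eqref{EQasym} holds with some $\phi\in\SV$, and there are $h_0\in\SC_+$ for which $\phi\ne0$.
\end{enumerate}
\end{thm}

\begin{rmk}
For $n\ge3$ we do not know whether one can always take $T_*=0$. We show that a smooth flow continues as long as $\vn{h_t}_{L^n}$ is bounded (Corollary \ref{CYext}), but the norm that we control is $\vn{h_t}_{L^2}$. The Calabi flow is known to form singularities in high dimensions \cite{O}, so some restriction may be necessary.
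\end{rmk}

Section \ref{SCprelim} collects the basic identities and defines weak flows. In Section \ref{SCfund} we bound the speed independently of the initial datum, and show that the $L^n$ norm of the speed controls the geometry at a fixed time. This gives existence for $n\le2$. In Section \ref{SCglobal} we prove eventual smoothness in all dimensions, and Section \ref{SCrate} gives the asymptotic profile. Local existence and the estimates for higher derivatives are in Appendix \ref{SCapp}.

\section{Preliminaries}\label{SCprelim}

Integrals are over $\Sigma$ unless indicated, and $\vn\cdot_p$ is the norm of $L^p(d\theta)$. All constants may depend on $\Sigma$. We refer to \cite{Sch} for support functions.

\begin{lem}\label{LMclass}
Every $h\in\SC$ satisfies $\vn h_{C^{0,1}}\le C\vn h_2$. In particular $L^2$ convergence and uniform convergence agree on $\SC$. The closure of $\SC_+$ in $L^2$ is $\SC$.
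\end{lem}
\begin{proof}
If $n=1$, the non-negative measure $h_{\theta\theta}+h$ has mass $\int h\,d\theta$, so $h_{\theta\theta}$ has total variation at most $2\vn h_1$. If $n\ge2$, let $x$ be a point of largest norm in the convex set. Then $|h|,|\nabla h|\le|x|$, while $h\ge\IP x\nu$ gives $\vn h_2\ge c|x|$. This proves the estimate. Since $\SC$ is closed under uniform limits, it is closed in $L^2$. To approximate $h\in\SC$ from $\SC_+$, mollify over the rotation group and add a small positive constant.
\end{proof}

For a smooth function $\psi$, the map $\nabla\psi+\psi\nu:\Sigma\to\R^{n+1}$ has differential $A\psi$. Commuting derivatives gives
\[
P:=A^*A=(\Delta+1)(\Delta+n),
\]
and the kernel of $A$ consists of the linear functions $\IP p\nu$.

Let $h\in\SC_+$. We write $r=Ah$, $H=\tr r^{-1}$ and $F=F(h)$. The map $X=\nabla h+h\nu$ parametrises the curve or hypersurface. By definition,
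\begin{equation}\label{EQdual}
\int F\psi\,d\theta=\int\tr(r^{-1}A\psi)\,d\theta=-\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\SE(h+\varepsilon\psi).
\end{equation}
In particular $\int F\,d\theta=\int H\,d\theta>0$. Since $r$ is a Codazzi tensor, its cofactor tensor $K^{-1}r^{-1}$ is divergence free. Hence
\begin{equation}\label{EQforms}
F=K^{-1}\tr(r^{-1}AK)=\Div(r^{-1}\nabla\log K)+H .
\end{equation}

For $g,h\in\SC_+$ let $b_1,\dots,b_n>0$ be the eigenvalues of $(Ag)^{-1/2}(Ah)(Ag)^{-1/2}$. By \eqref{EQdual},
\begin{equation}\label{EQD}
\SD(h,g):=\SE(h)-\SE(g)+\int F(g)(h-g)\,d\theta=\int\sum_i(b_i-1-\log b_i)\,d\theta\ge0 .
\end{equation}
Extend $\SE$ to $L^2$ by relaxation:
\[
\SE(h)=\inf\big\{\liminf_j\SE(h_j):h_j\in\SC_+,\ h_j\to h\text{ in }L^2\big\},
\]
with value $+\infty$ outside $\SC$. By \eqref{EQD} this does not change $\SE$ on $\SC_+$, and $\SD(h,g)\ge0$ for all $h\in L^2$ and $g\in\SC_+$. So $\SE$ is proper, convex and lower semicontinuous, the closure of its domain is $\SC$, and $-F(g)$ is a subgradient at each $g\in\SC_+$.

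We can therefore apply the theory of Brezis \cite[Th\'eor\`emes 3.1 and 3.2]{B}. (Convexity is used in a similar way for another fourth-order equation in \cite{GLL}.) For every $h_0\in\SC$ there is a unique $L^2$-continuous curve $h:[0,\infty)\to\SC$, locally Lipschitz on $(0,\infty)$, such that $h(0)=h_0$ and, for almost every $t$, $\SE(h(t))<\infty$ and
\begin{equation}\label{EQweak}
\int h_t(h-g)\,d\theta\le\SE(g)-\SE(h)\qquad\text{for all }g\in L^2 .
\end{equation}
We call $h$ the \emph{weak flow} of $h_0$. The $L^2$ distance between two weak flows is non-increasing, and smooth flows satisfy \eqref{EQweak}. Since
\begin{equation}\label{EQsym}
\SE(\lambda h+\IP p\nu)=\SE(h)-n|\Sigma|\log\lambda,
\end{equation}
the class of weak flows is invariant under translations and under $h\mapsto\lambda h(\cdot,t/\lambda^2)$.

For smooth curves, the contraction property and the formula for $\vn h_2^2$ in the next lemma are in \cite[Section 3]{OWW}.

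\begin{lem}\label{LMweak}
Let $h$ be a weak flow. Then $\int h\nu\,d\theta$ is constant and $\vn{h(t)}_2^2=\vn{h_0}_2^2+2n|\Sigma|t$. If $g$ is a smooth flow on $[t_1,t_2]\subset[0,\infty)$, then
\begin{equation}\label{EQevi}
\vn{h-g}_2^2(t_2)+2\int_{t_1}^{t_2}\SD(h,g)\,dt\le\vn{h-g}_2^2(t_1).
\end{equation}
In particular a smooth flow on $(0,T)$ that converges to $h_0$ in $L^2$ as $t\searrow0$ coincides with $h$.
\end{lem}
\begin{proof}
Use \eqref{EQsym} in \eqref{EQweak}. The choice $g=h\pm\IP p\nu$ gives $\int h_t\nu\,d\theta=0$. The choice $g=\lambda h$, with $\lambda\to1$ from both sides, gives $\int h_th\,d\theta=n|\Sigma|$. For a smooth flow $g$, \eqref{EQweak} gives $\int(h_t-F(g))(h-g)\,d\theta\le-\SD(h,g)$, which integrates to \eqref{EQevi}.
\end{proof}

Consequently $\vn{h(t)-\IP z\nu}_2^2=|\Sigma|R(t)^2$ for all $t$.

\section{Fundamental estimates and arbitrary data}\label{SCfund}

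The entropy of a flow of curves is convex in time \cite[Section 3]{OWW}. We sharpen this by the Cauchy--Schwarz step used in Villani's proof of the concavity of entropy power \cite{V}.

\begin{lem}\label{LMspeed}
Along a smooth flow on $(0,T)$ the norm $\vn F_2$ is decreasing, and
\[
\vn F_2^2(t)\le\frac{n|\Sigma|}{2t}.
\]
\end{lem}
\begin{proof}
Let $M=r^{-1/2}(AF)r^{-1/2}$. By \eqref{EQdual}, $\vn F_2^2=\int\tr M\,d\theta$. Since $r_t=AF$, we have $F_t=-A^*(r^{-1}(AF)r^{-1})$, and so
\[
\frac d{dt}\vn F_2^2=-2\int|M|^2d\theta\le-\frac2{n|\Sigma|}\Big(\int\tr M\,d\theta\Big)^2=-\frac2{n|\Sigma|}\vn F_2^4 .
\]
Thus the positive function $\vn F_2^{-2}$ has derivative at least $2/(n|\Sigma|)$.
\end{proof}

Equality holds for the spheres $h=\sqrt{2nt}$ that emerge from a point.

\begin{cor}\label{CYtrace}
Every smooth flow on $(0,T)$ converges uniformly, as $t\searrow0$, to some $h_0\in\SC$.
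\end{cor}
\begin{proof}
By Lemma \ref{LMspeed}, $\vn{h_t}_2$ is integrable near $t=0$. Apply Lemma \ref{LMclass}.
\end{proof}

We now work at a fixed time and show that the speed controls the curvature. For curves we refine the argument of \cite{OWW}, which plays regularity of $k$ against the finiteness of the length $L=\int k^{-1}d\theta=\int h\,d\theta$.

\begin{lem}\label{LMcurve}
If $n=1$ and $h\in\SC_+$, then $\vn k_{H^2}\le C\vn F_2$ and $\min k\ge c\,\vn F_2^{-2}L^{-3}$.
\end{lem}
\begin{proof}
Since $k>0$, its Fourier coefficients along $\cos\theta$ and $\sin\theta$ are bounded by a multiple of $\int k\,d\theta=\int F\,d\theta$. On the orthogonal complement of these two functions, $\partial_\theta^2+1:H^2\to L^2$ is invertible. This gives the first estimate.

Suppose $k$ attains its minimum $k_0$ at $\theta=0$, and choose $B=C\vn F_2\ge\max\{k_0,\vn{k_{\theta\theta}}_2\}$. As $k_\theta(0)=0$, we have $k(\theta)\le k_0+B|\theta|^{3/2}$. So $k\le2k_0$ for $|\theta|\le(k_0/B)^{2/3}\le1$, and hence $L\ge k_0^{-1/3}B^{-2/3}$.
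\end{proof}

In the next two lemmas $n\ge2$, $h\in\SC_+$ is the support function of $\Omega$, and $d_\Omega=\diam\Omega$.

\begin{lem}\label{LMvol}
We have $|\Omega|\ge c\,\vn F_1^{-(n+1)}$.
\end{lem}
\begin{proof}
Let $e$ be a unit vector, $\ell=\IP e\nu$, and let $w_e$ be the width of $\Omega$ in the direction $e$. Since $\nabla\IP Xe=r\nabla\ell$ and $\Delta\ell=-n\ell$,
\[
\int\IP{r\nabla\ell}{\nabla\ell}\,d\theta=n\int\big(\IP Xe-\min\IP Xe\big)\ell\,d\theta\le n|\Sigma|w_e .
\]
The eigenvalues of $r$ are at least $1/H$, so $|\nabla\ell|^2\le H\IP{r\nabla\ell}{\nabla\ell}$. Therefore
\[
c=\Big(\int|\nabla\ell|\,d\theta\Big)^2\le n|\Sigma|w_e\int H\,d\theta\le n|\Sigma|w_e\vn F_1 .
\]
All widths are thus at least $c/\vn F_1$. By John's theorem $\Omega$ contains a ball of comparable radius.
\end{proof}

We bound $K$ by the Aleksandrov--Bakelman--Pucci method, using each of the two formulae in \eqref{EQforms} once. Le \cite{Le} bounds the determinant in a boundary value problem for Abreu's equation in the same spirit, using the equation and its Legendre dual. Here there are no boundary values to start from. We use instead a quotient like that of Tso \cite{T}, and a normal map like that of Brendle \cite{Br}.

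\begin{lem}\label{LMK}
We have
\[
c\,d_\Omega^{-n}\exp\big(-Cd_\Omega\vn F_n\big)\le K\le\frac{d_\Omega}{|\Omega|}\int\big(1+d_\Omega|F|\big)^nd\theta .
\]
\end{lem}
\begin{proof}
{\bf Upper bound.} Let $\sigma_0=d_\Omega/\max K$, and define $\Psi:\Sigma\times(0,\sigma_0]\to\R^{n+1}$ by
\[
\Psi(\theta,\sigma)=\nabla(h-\sigma K)+(h-\sigma K)\nu .
\]
Its differential in $\theta$ is $r-\sigma AK$, and the normal component of $\Psi_\sigma$ is $-K$. So its Jacobian is $|\det(I-\sigma r^{-1}AK)|$.

Let $p$ be an interior point of $\Omega$. Then $0<h-\IP p\nu\le d_\Omega$, so $\sigma=\min\,(h-\IP p\nu)/K$ lies in $(0,\sigma_0]$. The function $h-\sigma K-\IP p\nu$ has minimum value zero, attained at some $\theta$. There $\Psi(\theta,\sigma)=p$ and $r-\sigma AK\ge0$. Wherever $r-\sigma AK\geq0$, the arithmetic-geometric mean inequality and \eqref{EQforms} bound the Jacobian by
\[
(1-\sigma KF/n)^n\le(1+d_\Omega|F|)^n .
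\]
The area formula gives $|\Omega|\le\sigma_0\int(1+d_\Omega|F|)^nd\theta$.

{\bf Lower bound.} Let $V=r^{-1}\nabla\log K$, so that $\Div V=F-H\le|F|$. The map $\Phi(\theta,s)=V+s\nu$ has Jacobian $|\det(\nabla V+sI)|$. Fix $a>0$ and put
\[
\Gamma=\{\theta:\log K(\theta)\le\min\log K+a\,d_\Omega\}.
\]
Given $p\in\R^{n+1}$ with $|p|<a$, let $\theta$ minimise $\log K-\IP pX$. Then $\theta\in\Gamma$. The gradient of this function is $r(V-p^\top)$, where $p^\top$ is the tangential part of $p$. So $p=\Phi(\theta,s)$ with $s=\IP p{\nu(\theta)}\in(-a,a)$. The Hessian at $\theta$ is $r(\nabla V+sI)$, and it is positive semidefinite. Hence $\nabla V+sI$ has real non-negative eigenvalues, and its determinant is at most $(a+|F|)^n$. If $v_n$ is the volume of the unit ball of $\R^{n+1}$, the area formula gives
\[
v_na^{n+1}\le2a\int_\Gamma(a+|F|)^nd\theta\le2^na\big(a^n|\Gamma|+\vn F_n^n\big).
\]
Choose $a^n=2^{n+1}\vn F_n^n/v_n$. Then $|\Gamma|\ge2^{-n-1}v_n$, and the claim follows from
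\[
|\Sigma|\,d_\Omega^n\ge|\partial\Omega|=\int K^{-1}d\theta\ge\frac{|\Gamma|\,e^{-a\,d_\Omega}}{\min K}.\qedhere
\]
\end{proof}

To pass from $K$ to the principal curvatures we follow the scheme of Trudinger--Wang \cite{TW} and Donaldson \cite{D}. For a smooth convex function $u$ write
\[
S(x_0,\tau)=\{x:u(x)<u(x_0)+\IP{Du(x_0)}{x-x_0}+\tau\},
\]
and let $(u^{ij})$ be the inverse of $D^2u$. We use the following results on a convex function with $0<\lambda\le\det D^2u\le\Lambda$ in a convex open set $U\subset\R^n$; see also the books \cite{Fi,LeB}.
\begin{enumerate}[(M1)]
\item \cite{C1} Suppose the bounds hold in the sense of Aleksandrov. If the set where $u$ agrees with a supporting affine function has more than one point, then it has no extreme point in $U$.
\item \cite{CG} If $u$ is smooth and $S(x_0,2\tau)\Subset U$, then $|S(x_0,2\tau)|\le C\tau^{n/2}$. Moreover every $C^2$ solution $\psi\ge0$ of $u^{ij}\psi_{ij}=0$ in $S(x_0,2\tau)$ satisfies $\sup\psi\le C\inf\psi$ on $S(x_0,\tau)$. Here $C=C(n,\lambda,\Lambda)$.
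\item \cite{C2} If $u$ is smooth, $B_\delta\subset S(0,\tau)\subset B_1\Subset U$ and $\vn{\det D^2u}_{C^\alpha(B_1)}\le\Lambda$ with $0<\alpha<1$, then $\vn{D^2u}_{C^\alpha(B_{\delta/2})}\le C(n,\alpha,\delta,\lambda,\Lambda)$.
\end{enumerate}

\begin{prop}\label{PNslice}
Let $q=\max\{2,n\}$. For each $B$ there are $\alpha\in(0,1)$ and $\Lambda$ such that every $h\in\SC_+$ with $\vn h_2+\vn{F(h)}_q\le B$ satisfies
\begin{equation}\label{EQgood}
\vn h_{C^{2,\alpha}}\le\Lambda,\qquad Ah\ge\Lambda^{-1}I .
\end{equation}
\end{prop}
\begin{proof}
For $n=1$ this follows from Lemmas \ref{LMclass} and \ref{LMcurve}, as $h_{\theta\theta}=k^{-1}-h$. Let $n\ge2$, and allow constants to depend on $B$. Lemmas \ref{LMclass}, \ref{LMvol} and \ref{LMK} give $c\le K\le C$. So it suffices to bound $h$ in $C^{2,\alpha}$ on a fixed neighbourhood of an arbitrary point, which we take to be the north pole.

For $x\in\R^n$ set $\rho=\sqrt{1+|x|^2}$, $\zeta(x)=(x,1)/\rho$, $u=\rho\,h\circ\zeta$ and $w=\rho\,K\circ\zeta$. For any function $\psi$ on $\S^n$ one has $D^2(\rho\,\psi\circ\zeta)=\rho\,\zeta^*(A\psi)$ as bilinear forms. With \eqref{EQforms} this gives
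\begin{equation}\label{EQchart}
\det D^2u=\frac{1}{\rho^{n+1}w},\qquad u^{ij}w_{ij}=(KF)\circ\zeta .
\end{equation}
Also $|u(0)|+|Du|\le C$, and $\det D^2u$ lies between two positive constants on each ball.

{\bf Step 1.} There is $\tau_0=\tau_0(n,B)>0$ such that $S(x_0,2\tau_0)\subset B_1(x_0)$ whenever $|x_0|\le1$.

Otherwise a sequence of such functions converges locally uniformly to a convex function $u_\infty$ on $\R^n$ that agrees with a supporting affine function at two points a unit distance apart. The Monge--Amp\`ere measure of $u_\infty$ obeys the same local bounds. By (M1) the contact set is a closed convex set without extreme points, so it contains a line. Then all subgradients of $u_\infty$ lie in one hyperplane, and its Monge--Amp\`ere measure vanishes. This is a contradiction.

{\bf Step 2.} Let $|x_0|\le1$ and $\tau\le\tau_0$. Solve $u^{ij}\psi_{ij}=u^{ij}w_{ij}$ in $S=S(x_0,2\tau)$ with $\psi=0$ on $\partial S$. By John's theorem, a volume preserving affine change of variables makes the diameter of $S$ comparable to $|S|^{1/n}$. The Aleksandrov estimate \cite[Theorem 9.1]{GT} then gives
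\[
\sup|\psi|\le C|S|^{1/n}\vn F_n\le C\tau^{1/2}.
\]
Applying the Harnack inequality (M2) to $w-\psi$ minus its infimum over $S$, we obtain
\[
\osc_{S(x_0,\tau)}w\le\vartheta\osc_{S(x_0,2\tau)}w+C\tau^{1/2}
\]
with $\vartheta=\vartheta(n,B)<1$. Iteration gives $\osc_{S(x_0,\tau)}w\le C\tau^\alpha$ for some $\alpha\in(0,1)$. Since $|Du|\le C$, the section $S(x_0,\tau)$ contains $B_{c\tau}(x_0)$. Hence $\vn w_{C^\alpha(B_1)}\le C$. By \eqref{EQchart} we may apply (M3) to $S(0,\tau_0)$, and this gives the required bound.
\end{proof}

Combining this with Lemma \ref{LMweak} and Corollary \ref{CYapp}(i) gives a continuation criterion.

\begin{cor}\label{CYext}
A smooth flow on $[0,T)$, $T<\infty$, extends smoothly past $T$ if $\sup_{t<T}\vn F_{\max\{2,n\}}<\infty$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{TM1}(i),(ii) and Theorem \ref{TM2}(i)]
Let $n\le2$. By Lemma \ref{LMspeed} and Corollary \ref{CYext}, every datum in $\SC_+$ generates a smooth flow on $[0,\infty)$. Given $h_0\in\SC$, choose $h_0^j\in\SC_+$ converging to $h_0$ in $L^2$. The corresponding flows $h^j$ converge in $L^2$ to the weak flow $h$ of $h_0$, uniformly in time.

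By Lemmas \ref{LMweak} and \ref{LMspeed}, $\vn{h^j}_2+\vn{F(h^j)}_2$ is bounded independently of $j$ on compact subintervals of $(0,\infty)$. Proposition \ref{PNslice} and Corollary \ref{CYapp}(ii) show that $h$ is a smooth flow on $(0,\infty)$. It attains $h_0$ uniformly by Lemma \ref{LMclass}; for convex sets this is Hausdorff convergence. Uniqueness follows from Lemma \ref{LMweak}, and the converse statement from Corollary \ref{CYtrace}. Theorem \ref{TM1}(ii) follows from Lemmas \ref{LMspeed} and \ref{LMcurve}, because $L(t)\le2\omega\pi R(t)$.
\end{proof}

\section{Global analysis}\label{SCglobal}

From now on $n$ is arbitrary. Decompose a function orthogonally as $h=\bar h+\IP p\nu+h^\perp$, where $\bar h$ is its mean, and put
\[
[\psi]_m^2=\int\psi(-\Delta)^m\psi\,d\theta .
\]
On functions with $v=v^\perp$ the norm $[v]_m$ is equivalent to $\vn v_{H^m}$. On such functions $P$ has eigenvalues $(\lambda-1)(\lambda-n)$, where $\lambda=j(j+n-1)$ with $j\ge2$ on $\S^n$, and $\lambda=j^2/\omega^2$ with $j\geq1$, $j\ne\omega$ on $\S^1_\omega$. The least of these eigenvalues is
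\[
\mu=n\beta>0,
\]
and its eigenspace is $\SV$.

Let $h$ be a smooth flow, $v=h^\perp$ and $a=Av/\bar h$, so that $r=\bar h(I+a)$. With $Q(a)=(I+a)^{-1}-I+a$, equation \eqref{EFn} gives
\begin{equation}\label{EQv}
v_t=-\bar h^{-2}Pv+\bar h^{-1}\big(A^*Q(a)\big)^\perp .
\end{equation}
Suppose $\vn a_\infty\le\frac12$. Since $Q$ vanishes to second order at $0$, the chain rule and the product estimate \eqref{EQmoser} give
\begin{equation}\label{EQQ}
\vn{Q(a)}_{H^m}\le C(m)\vn a_\infty\vn a_{H^m}.
\end{equation}
For $m\ge2$ we pair \eqref{EQv} with $(-\Delta)^mv$. The last term contributes at most
\[
C\bar h^{-1}\vn v_{H^{m+2}}\vn{Q(a)}_{H^m}\le C\bar h^{-2}\vn a_\infty\vn v_{H^{m+2}}^2 .
\]
As $\vn v_{H^{m+2}}\le C[P^{1/2}v]_m$, we obtain
\begin{equation}\label{EQdi}
\frac12\frac d{dt}[v]_m^2\le-\bar h^{-2}\big(1-C_m\vn a_\infty\big)[P^{1/2}v]_m^2 .
\end{equation}

Fix an integer $m_0>n/2+3$, so that $H^{m_0}\subset C^3$ and $m_0\geq4$. Fix $\varepsilon_0>0$ such that $v=v^\perp$ and $[v]_{m_0}\le2\varepsilon_0$ imply $\vn{Av}_\infty\le\min\{\frac14,\frac1{2C_{m_0}}\}$. Call a smooth function $g$ \emph{nearly round} if
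\[
\bar g\ge\tfrac12\quad\text{and}\quad[g^\perp]_{m_0}\le\varepsilon_0 .
\]
Such a function satisfies $\frac14I\le Ag\le(\bar g+\frac14)I$.

\begin{lem}\label{LMstable}
A nearly round function generates a smooth flow on $[0,\infty)$ that is nearly round at all times.
\end{lem}
\begin{proof}
The mean increases, since $\int F\,d\theta>0$. By \eqref{EQdi}, $[v]_{m_0}$ is non-increasing as long as it is at most $2\varepsilon_0$. So the flow stays nearly round. Its $L^2$ norm is bounded on bounded time intervals, so \eqref{EQgood} holds there, and Corollary \ref{CYapp}(i) applies.
\end{proof}

Next we show that closeness to a sphere in $L^2$ is enough. The idea is to compare a weak flow with a smooth one. The dissipation in \eqref{EQevi} forces the high frequencies of their difference to be small at some time. We then add the low frequencies to the smooth flow, which gives a much better approximation, and repeat. The dissipation grows only linearly for large Hessians, as in the partial regularity theory of Anzellotti--Giaquinta \cite{AG}. The following lemma shows that this is sufficient.

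\begin{lem}\label{LMhigh}
Let $h\in\SC$, $g\in\SC_+$ and $\psi=h-g$. Suppose that $Ag\le\Lambda I$ and $\vn\psi_\infty<\Lambda$. Then for $0<s\le1$,
\[
\vn{\psi-e^{s\Delta}\psi}_2^2\le C(\Lambda)\,s\,\big(\SD(h,g)+\vn\psi_2^2\big).
\]
\end{lem}
\begin{proof}
By the definition of the relaxed entropy and Lemma \ref{LMclass}, we may assume $h\in\SC_+$. The function $W(x)=\sqrt{1+x^2}-1$ is even, convex and comparable to $\min\{x^2,|x|\}$, and $W(b-1)\le C(b-1-\log b)$ for all $b>0$. In the notation of \eqref{EQD},
\[
|\Delta\psi|=|\tr A\psi-n\psi|\le\Lambda\sum_i|b_i-1|+n|\psi| .
\]
Hence $\int W(\Delta\psi)\,d\theta\le C(\SD(h,g)+\vn\psi_2^2)$.

Put $\xi=e^{s\Delta}\psi-\psi=\int_0^se^{\sigma\Delta}\Delta\psi\,d\sigma$. The heat kernel is a symmetric probability kernel, so Jensen's inequality gives $\int W(\xi/s)\,d\theta\le\int W(\Delta\psi)\,d\theta$. Finally $|\xi|\le2\Lambda$, so $c\,\xi^2\le W(\xi)\le sW(\xi/s)$.
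\end{proof}

\begin{prop}\label{PNeps}
There is $\delta_0>0$ with the following property. If $h_0\in\SC$ and $\vn{h_0-1}_2\le\delta_0$, then the weak flow of $h_0$ is a smooth flow on $(1,\infty)$ and is nearly round there.
\end{prop}
\begin{proof}
Set $\delta_j=2^{-jm_0}\delta_0$. We construct times $t_j\in[0,1-2^{-j}]$ and nearly round smooth flows $g_j$ on $[t_j,\infty)$ such that
\begin{equation}\label{EQind}
\vn{h(t_j)-g_j(t_j)}_2\le\delta_j,\qquad[g_j(t_j)^\perp]_{m_0}\le(1-2^{-j})\varepsilon_0 .
\end{equation}
Start with $t_0=0$ and $g_0=\sqrt{1+2nt}$. Then $\vn{h-g_0}_2\le\delta_0$ for all $t$. We require $\delta_0\le\frac14|\Sigma|^{1/2}$, so that every function within $\delta_0$ of $h(t)$ in $L^2$ has mean at least $\frac12$.

Suppose $g_j$ has been constructed. By \eqref{EQevi}, $\vn{h-g_j}_2\le\delta_j$ for $t\ge t_j$. So on $[t_j,1]$ both $h$ and $g_j$ are bounded in $L^2$ by a constant depending only on $\Sigma$. By Lemma \ref{LMclass}, the hypotheses of Lemma \ref{LMhigh} hold there with $\Lambda=\Lambda(\Sigma)$. Again by \eqref{EQevi}, there is $t_{j+1}\in(t_j,t_j+2^{-j-1})$ at which
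\[
\SD(h,g_j)\le2^j\delta_j^2 .
\]
At this time put $\psi=h-g_j$ and $G=g_j+e^{s\Delta}\psi$, where $s=\kappa2^{-j}$ and $\kappa\in(0,1]$. Lemma \ref{LMhigh} gives
\[
\vn{h(t_{j+1})-G}_2^2\le2C(\Lambda)\kappa\,\delta_j^2\le\delta_{j+1}^2,
\]
once we fix $\kappa$ with $2C(\Lambda)\kappa\le4^{-m_0}$. On the other hand,
\[
[(e^{s\Delta}\psi)^\perp]_{m_0}\le Cs^{-m_0/2}\delta_j=C\kappa^{-m_0/2}2^{-jm_0/2}\delta_0\le2^{-j-1}\varepsilon_0
\]
if $\delta_0$ is small, independently of $j$. Thus $G$ is nearly round. Let $g_{j+1}$ be the flow given by Lemma \ref{LMstable} with $g_{j+1}(t_{j+1})=G$. Then \eqref{EQind} holds for $j+1$.

For $t\ge1$ we have $\vn{h(t)-g_j(t)}_2\le\delta_j\to0$. The flows $g_j$ are nearly round, so they satisfy \eqref{EQgood} uniformly on bounded subintervals of $[1,\infty)$. Corollary \ref{CYapp}(ii) completes the proof.
\end{proof}

\begin{cor}\label{CYevent}
Let $h$ be the weak flow of $h_0\in\SC\setminus\{0\}$, and let $\lambda=\vn{h_0}_2/\delta_0$. Then $h$ is a smooth flow for $t\ge2\lambda^2$, and $\lambda^{-1}h(t)$ is nearly round for these $t$.
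\end{cor}
\begin{proof}
The weak flow of $0$ is $\sqrt{2nt}$, so $\vn{h(t)-\sqrt{2nt}}_2\le\vn{h_0}_2$. Hence Proposition \ref{PNeps} applies to the weak flow $t\mapsto\lambda^{-1}h(\frac{\lambda^2}{2n}+\lambda^2t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM2}(ii)]
Translate so that $0\in\Omega_0$. Then $\vn{h_0}_2\le|\Sigma|^{1/2}\diam\Omega_0$. If $h_0=0$ the flow is $\sqrt{2nt}$. Otherwise apply Corollary \ref{CYevent}.
\end{proof}

\section{The asymptotic profile}\label{SCrate}

\begin{proof}[Proof of Theorem \ref{TM1}(iii) and Theorem \ref{TM2}(iii)]
Translate so that $z=0$. Then $R(t)^2$ is the mean of $h(t)^2$, so the existence of the limit \eqref{EQasym} is unaffected by scaling and by shifting time. The case $h_0=0$ is trivial. By Corollary \ref{CYevent} we may therefore assume that $h$ is a nearly round smooth flow on $[0,\infty)$.

Write $h=\bar h+v$ and $a=Av/\bar h$ as before. Then
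\begin{equation}\label{EQRh}
R^2=\bar h^2+|\Sigma|^{-1}\vn v_2^2,\qquad\tfrac12\le\bar h\le R\le C\bar h,\qquad\vn a_\infty\le\frac{C[v]_{m_0}}R\le\frac CR .
\end{equation}
Also $R'=n/R$, and so $\int_0^\infty R^{-3}dt=1/(nR(0))\le2$.

{\bf Step 1. Decay.} Whenever $C_m\vn a_\infty\le1$, inequality \eqref{EQdi} and the bound $P\ge\mu$ give
\[
\frac12\frac d{dt}[v]_m^2\le\big(-\mu R^{-2}+C(m)R^{-3}\big)[v]_m^2 .
\]
This applies for all $t\ge0$ if $m=m_0$, and for all large $t$ for any other $m\geq2$. Since $\mu R^{-2}=\beta(\log R)'$, integration yields
\begin{equation}\label{EQdecay}
[v]_{m_0}\le C\,[v(0)]_{m_0}\Big(\frac{R(0)}R\Big)^\beta,\qquad[v]_m=O(R^{-\beta})\quad\text{for every }m .
\end{equation}

{\bf Step 2. The limit.} Write \eqref{EQv} as $v_t=-R^{-2}Pv+e$, where
\[
e=(R^{-2}-\bar h^{-2})Pv+\bar h^{-1}\big(A^*Q(a)\big)^\perp .
\]
By \eqref{EQQ} and \eqref{EQRh}, for every $m\ge0$,
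\begin{equation}\label{EQe}
[e]_m\le C(m)R^{-3}[v]_{m_0}[v]_{m+4}.
\end{equation}
So $R^\beta[e]_m$ is integrable on $(0,\infty)$. The function $y=R^\beta v$ solves $y_t=-R^{-2}(P-\mu)y+R^\beta e$. Hence
\[
y(t)=U(t,0)y(0)+\int_0^tU(t,t')\,(R^\beta e)(t')\,dt',\qquad U(t,t')=\Big(\frac{R(t')}{R(t)}\Big)^{(P-\mu)/n}.
\]
On functions orthogonal to the constant and linear functions, the operators $U(t,t')$ are contractions for each norm $[\,\cdot\,]_m$. As $t\to\infty$ they converge to the orthogonal projection $\Pi$ onto $\SV$. By dominated convergence, $y(t)$ converges in every $H^m$ to
\begin{equation}\label{EQphi}
\phi=R(0)^\beta\,\Pi v(0)+\int_0^\infty R^\beta\,\Pi e\,dt\in\SV .
\end{equation}
Since $0\le R-\bar h\le CR^{-1}\vn v_2^2=O(R^{-1-2\beta})$, this proves \eqref{EQasym}.

{\bf Step 3. Optimality.} Take $h_0=1+\varepsilon\phi_0$ with $0\ne\phi_0\in\SV$ and $\varepsilon$ small. This function is nearly round, $z=0$ and $R(0)=1+O(\varepsilon^2)$. By \eqref{EQdecay} and \eqref{EQe}, $\vn e_2\le C\varepsilon^2R^{-3-2\beta}$. So \eqref{EQphi} gives $\phi=\varepsilon\phi_0+O(\varepsilon^2)$, which is non-zero for small $\varepsilon\ne0$.
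\end{proof}

\appendix

\section{Local existence and higher derivatives}\label{SCapp}

By \eqref{EQforms}, equation \eqref{EFn} is quasilinear with principal part $-r^{ij}r^{kl}\nabla_i\nabla_j\nabla_k\nabla_lh$, where $(r^{ij})=r^{-1}$. On a closed manifold, a quasilinear equation whose leading coefficient is such a product of positive definite tensors has a unique smooth short-time solution for smooth initial data \cite{MM}. We apply this after modifying the coefficients away from the $2$-jet of the initial datum. Thus each $h_0\in\SC_+$ generates a smooth flow on some interval $[0,T)$.

The Gagliardo--Nirenberg inequalities for tensors \cite[Section 12]{Ha} and H\"older's inequality give the product estimate
\begin{equation}\label{EQmoser}
\big\lVert\,|\nabla^{j_1}S|\cdots|\nabla^{j_q}S|\,\big\rVert_2\le C\vn S_\infty^{q-1}\vn S_{H^{j_1+\dots+j_q}} .
\end{equation}

\begin{prop}\label{PNhigher}
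Suppose a smooth flow satisfies \eqref{EQgood} on $(t_0,t_1)$. Then for every $m\ge2$ and $t\in(t_0,t_1)$,
\[
\vn{h(t)}_{H^m}^2\le C(m,\alpha,\Lambda)\big(1+(t-t_0)^{-m/2}\big).
\]
\end{prop}
\begin{proof}
Let $Y_1,\dots,Y_N$ be the fields $x_i\partial_j-x_j\partial_i$, $i<j$, on $\S^n$, or the single field $\partial_\theta$ if $n=1$. They act on tensors by Lie differentiation. They commute with $A$, $A^*$ and $\Delta$, and $\sum_iY_i^2=\Delta$ on functions. Let $Y^J$ run over all compositions of $m$ of them. Then
\[
[h]_m^2=\sum_J\vn{Y^Jh}_2^2,\qquad\sum_J\vn{Y^Jr}_2^2=\int h(-\Delta)^mPh\,d\theta\ge c\vn h_{H^{m+2}}^2-C .
\]
Write $Y^J(r^{-1})=-r^{-1}(Y^Jr)r^{-1}+Z_J$. By \eqref{EFn} and \eqref{EQgood},
\begin{equation}\label{EQhigher}
\frac12\frac d{dt}[h]_m^2=\sum_J\int\IP{Y^Jr}{Y^J(r^{-1})}\,d\theta\le-c\vn h_{H^{m+2}}^2+C+C\sum_J\vn{Z_J}_2^2 .
\end{equation}
Here $|Z_J|$ is bounded by a finite sum of terms $C|\nabla^{j_1}r|\cdots|\nabla^{j_q}r|$ with $\sum j_i\le m$ and $0\le j_i\le m-1$.

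Let $0<\varepsilon<1$. As $r$ is bounded in $C^\alpha$, mollification gives $r=r_1+r_2$ with $\vn{r_2}_\infty\le\varepsilon$, $\vn{r_1}_\infty\le C$ and $\vn{r_1}_{C^m}\le C_\varepsilon$. Expand the products. If the derivatives falling on $r_2$ have total order $m$, then $r_2$ occurs at least twice and $r_1$ is not differentiated. By \eqref{EQmoser} such a term has $L^2$ norm at most $C\varepsilon\vn{r_2}_{H^m}$. Every other term has norm at most $C_\varepsilon(1+\vn{r_2}_{H^{m-1}})$. After interpolation,
\[
\vn{Z_J}_2\le C\varepsilon\vn h_{H^{m+2}}+C_\varepsilon .
\]
Fix $\varepsilon$ small and absorb this in \eqref{EQhigher}. Since $\vn h_2$ is bounded, one more interpolation gives
\[
\frac d{dt}[h]_m^2\le-c\big([h]_m^2\big)^{1+2/m}+C .
\]
The estimate follows by comparison with the supersolution $C'(1+(t-t_0)^{-m/2})$, for $C'$ large.
\end{proof}

Time derivatives are then bounded through \eqref{EFn}. The Arzel\`a--Ascoli theorem and local existence give the two consequences used above.

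\begin{cor}\label{CYapp}
\begin{enumerate}[(i)]
\item A smooth flow on $[0,T)$, $T<\infty$, that satisfies \eqref{EQgood} with fixed $\alpha$ and $\Lambda$ extends smoothly past $T$.
\item Suppose smooth flows $h^j$ on an open interval converge to $h$ in $L^2$ at each time. Suppose that on each compact subinterval they satisfy \eqref{EQgood} with $\alpha$ and $\Lambda$ independent of $j$. Then $h$ is a smooth flow, and $h^j\to h$ locally smoothly.
\end{enumerate}
\end{cor}

\end{document}
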